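\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf The Riemann hypothesis for the non-real zeros of Weng's zeta functions of $\Sp(2n)$ over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weng attached a zeta function to each pair of a reductive group and a maximal parabolic subgroup, and Suzuki proved its Riemann hypothesis for $\Sp(4)$ over $\Q$. We prove that all non-real zeros of Weng's zeta function of $\Sp(2n)$ are simple and lie on the central line, over every number field if $n=2$ or $n\ge150$, and over all but finitely many number fields for the remaining $n$. We also describe the real zeros. For arbitrary split groups we prove that all zeros above one absolute height, independent of the group, the parabolic subgroup and the field, are simple and lie on the central line.
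\end{abstract}

\section{Introduction}

The Dedekind zeta function is an integral over Arakelov line bundles. Integrating over semi-stable bundles instead, Weng obtained his high rank zeta functions. They are periods of Eisenstein series on ${\rm SL}(n)$, and the explicit formula for these periods makes sense for every root system. This leads to the following definition \cite{We2}.

Let $F$ be a number field and $D$ the absolute value of its discriminant. Put
\[
\xi(s)={\rm const}\cdot D^{s/2}\bigl(\pi^{-s/2}\Gamma(s/2)\bigr)^{r_1}\bigl((2\pi)^{-s}\Gamma(s)\bigr)^{r_2}\zeta_F(s),
\qquad c(s)=\frac{\xi(s)}{\xi(s+1)},
\]
with the constant chosen so that $\xi$ has residue $1$ at $s=1$. Let $G$ be a split almost simple group. Only its coroots enter the formulas, so we write $\Phi$ for the system of coroots, regard them as linear forms on the weight space, and call them roots. Let $\Delta$ be a base, $W$ the Weyl group and $\rho$ the Weyl vector. The period of $G$ is
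\begin{equation}\label{period}
\omega^G(\lambda)=\sum_{w\in W}\ \prod_{\alpha\in w^{-1}\Delta}\frac1{\alpha(\lambda)-1}\prod_{\alpha>0,\ w\alpha<0}c(\alpha(\lambda)).
\end{equation}
A maximal parabolic subgroup $P=MU$ determines $\Delta_M=\Delta\setminus\{\alpha_P\}$ and a fundamental weight $\varpi$. The hyperplanes $\alpha(\lambda)=1$, $\alpha\in\Delta_M$, meet in the line $\lambda_z=\rho_M+z\varpi$, where $\rho_M$ is the Weyl vector of $M$. Let $\omega(z)$ be the iterated residue of \eqref{period} along them. Up to a constant factor, Weng's zeta function is
\[
\xi_F^{G/P}(\tfrac12+z)=N(z)\,\omega(z),
\]
where $N$ is the minimal product of $\xi$-factors that clears those in the denominators. For $\Sp(2n)$ and its Siegel parabolic subgroup we write $\xi_{\Sp(2n),F}(s)$. Weng's appendix to \cite{Su2} conjectures that all zeros of $\xi_{\Sp(2n),\Q}(s)$ lie on $\Re(s)=1/2$.

Suzuki \cite{Su2} proved this for $n=2$ with the help of a computer. Over $\Q$, the Riemann hypothesis and the simplicity of the zeros are known for ${\rm SL}(n)$ with $n\le5$, for $\Sp(4)$ and for $G_2$ \cite{LS,Su1,Su2,SW,Ki}. For ${\rm SL}(2)$ the Riemann hypothesis is known over every number field \cite{We1}. Komori \cite{Ko} proved the functional equation in general. For each fixed $(G,P)$ over $\Q$, Ki, Komori and Suzuki \cite{KKS} proved, under a volume hypothesis, that all but finitely many zeros are simple and on the line; see also \cite{We3}. Their theorem does not control the low-lying zeros. These are our subject.

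\begin{thm}\label{T1}
There is an effective absolute constant $D_0$ with the following property. Let $n\ge2$, and suppose that $n=2$, or $n\ge150$, or $D\ge D_0$. Then all non-real zeros of $\xi_{\Sp(2n),F}(s)$ are simple and lie on the line $\Re(s)=1/2$.
\end{thm}

This is contained in the next two theorems, which also describe the real zeros.

\begin{thm}\label{T2}
Suppose that $n\ge150$, or that $n\ge3$ and $D\ge D_0$. The poles of $\xi_{\Sp(2n),F}(s)$ in $\Re(s)\ge1/2$ are simple and are among the points $n/2+1-t$ with $t\in\Z$, $0\le t\le n/2$. The points with $t=0,1$ are poles. Within distance $1/(8n^2)$ of each pole with $t\ge1$ there is exactly one zero, and it is real and simple. All other zeros in $\Re(s)\ge1/2$ are non-real, simple and on the line $\Re(s)=1/2$.
\end{thm}

\begin{thm}\label{T3}
For every $F$, the non-real zeros of $\xi_{\Sp(4),F}(s)$ are simple and lie on $\Re(s)=1/2$. There are at most two real zeros, counted with multiplicity, and they lie in $(0,1)$. There are none if $\xi(2)\le3/2$, and there are two distinct ones if $D\ge e^{90}$.
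\end{thm}

Since $\xi(2)=\pi/6$ for $F=\Q$, Theorem \ref{T3} contains the main theorem of \cite{Su2}, and its proof needs no computer. Theorem \ref{T2} shows that the word ``non-real'' cannot be removed from Theorem \ref{T1}, even over $\Q$. For general groups we make the theorem of \cite{KKS} uniform in all the data.

\begin{thm}\label{T4}
There is an absolute constant $T_0$ such that, for all $F$, $G$ and $P$, every zero of $\xi_F^{G/P}(s)$ with $|\Im(s)|\ge T_0$ is simple and lies on $\Re(s)=1/2$. For any $\varepsilon>0$, one can replace $T_0$ by $\varepsilon$ for all $F$ outside a finite set depending only on $\varepsilon$.
\end{thm}

The proof of Theorem \ref{T2} has two steps. First we write $\omega$ as two main terms and a remainder, each built from quotients of $\xi$ that are controlled on a whole half-plane (section 2). Then we show that the remainder is small everywhere except in tiny discs around the possible poles, and we count the zeros in these discs (section 3). Theorem \ref{T3} is proved in section 4, and Theorem \ref{T4} in sections 5 and 6. The comparison of the two halves of a functional equation by a Hadamard product is taken from \cite{LS,Su2,Ki,KKS}. The smallness of the remainder is akin to the theorem of Shapira and Weiss \cite{ShW} that most lattices of large rank are semi-stable.

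Finally, we do not know whether Theorem \ref{T1} holds without any restriction. The finitely many pairs $(n,F)$ with $3\le n<150$ and $D<D_0$ remain open, and they include $\Sp(6)$ over $\Q$.

\section{First step for Theorem \ref{T2}}

In this section $(G,P)$ is arbitrary. Let $\Phi_M$ be the root system with base $\Delta_M$, put $\Phi_U=\Phi^+\setminus\Phi_M$, and define $z_0>0$ by $\lambda_{z_0}=\rho$. Put $w_*=w_0w_M$, where $w_0$ and $w_M$ are the longest elements of $W$ and $W_M$. Let $c^*(1)=1/\xi(2)$ and $c^*(j)=c(j)$ for $j\ge2$. For $w$ in
\[
\mathfrak W=\{w\in W:\ w\Delta_M\subset\Delta\cup\Phi^-\}
\]
put $J=\Delta_M\cap w^{-1}\Delta$, $m=m(w)=|\Delta_M\setminus J|$, and
\[
a_w=\prod_{\alpha\in\Phi_M^+\setminus\Phi_J}c^*({\rm ht}\,\alpha),\qquad
C_w(z)=\prod_{\alpha\in\Phi_U,\ w\alpha<0}c(\alpha(\lambda_z)).
\]
The $m+1$ functions $d_\alpha(z)=\alpha(\lambda_z)-1$, $\alpha\in w^{-1}\Delta\setminus J$, are the \emph{denominators} of $w$. At least one is non-constant, and the constant ones are non-zero integers. A \emph{string} is a function $\xi(u)/\xi(u+L)$ with $u=kz+b$, where $k,L$ are positive integers and $b\ge(1-L)/2$.

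\begin{prop}\label{P1}
\begin{enumerate}
\item[\rm(i)] We have $\omega=\sum_{w\in\mathfrak W}T_w$ with $T_w=a_wC_w\prod d_\alpha^{-1}$, and each $C_w$ is a product of strings. Moreover $N(z)=\prod\xi(kz+h+1)$ over certain pairs $k\ge1$, $h\ge0$, and $C_{w_*}(z)=N(-z)/N(z)$.
\item[\rm(ii)] The function $N\omega$ is even. Put $\Omega(z)=(z-z_0)\omega(z)$. Then
\[
\Omega=1+\Theta+E,\qquad \Theta=\frac{z_0-z}{z_0+z}\,C_{w_*},\qquad E=(z-z_0)\sum_{m(w)\ge1}T_w,
\]
and $\Theta(z)\Theta(-z)=1$, $E(z)=\Theta(z)E(-z)$.
\item[\rm(iii)] For the Siegel parabolic subgroup of $\Sp(2n)$, the function $\omega$ is holomorphic in $\Re(z)\ge0$ apart from at most simple poles at $z_0-t$, $t\in\Z$, $0\le t\le n/2$.
\end{enumerate}
\end{prop}

The sum in (i), the shape of $N$ and the functional equation are due to \cite{Ko,KKS}; we include short proofs. Since $N$ has no zeros in $\Re(z)\ge0$, it suffices to study $\Omega$ there. By (ii),
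\begin{equation}\label{Psi}
\Omega=\Bigl(1+\frac E2\Bigr)(1+\Psi),\qquad \Psi=\frac{2\Theta+E}{2+E},\qquad |\Psi|=1\ \text{ on }\Re(z)=0.
\end{equation}

\subsection{Proof of Proposition \ref{P1}}

(i) For $\alpha\in\Delta_M$, the term $w$ of \eqref{period} has a simple pole along $\alpha(\lambda)=1$ if $w\alpha\in\Delta\cup\Phi^-$, and no pole otherwise. So only $w\in\mathfrak W$ contribute. For such $w$, a comparison of heights gives
\begin{equation}\label{up}
w\alpha<0,\quad \alpha'\in\Delta_M,\quad \alpha+\alpha'\in\Phi\quad\Longrightarrow\quad w(\alpha+\alpha')<0.
\end{equation}
Hence the roots of $\Phi_M^+$ made negative by $w$ are exactly those outside $\Phi_J$, and the residue is $T_w$.

In the Lie algebra with root system $\Phi$, take a principal $\mathfrak{sl}_2$ of the Levi subalgebra, with raising element $\mathsf e=\sum_{\alpha\in\Delta_M}\mathsf e_\alpha$. The root vectors with $\alpha(\varpi)=k\ge1$ span an $\mathfrak{sl}_2$-module, graded by $\alpha(\rho_M)$. By \eqref{up}, those with $w\alpha<0$ span an $\mathsf e$-stable graded subspace. Choose a homogeneous Jordan basis of it. A Jordan chain with degrees $b,\dots,b+L-1$ contributes $\xi(kz+b)/\xi(kz+b+L)$ to $C_w$. Since $\mathsf e^j$ is injective in degree $b$ for $0\le j\le-2b$, we have $L\ge1-2b$, so this is a string. For $w_*$ the chains are the irreducible summands, with degrees $-h,\dots,h$. For any $w$, the tops of the chains are independent highest weight vectors. This gives the formulas for $N$ and $C_{w_*}$.

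(ii) Put $\eta(u)=(u^2-1)\xi(1+u)$, so that $c(u)=\eta(-u)/\eta(u)$. Then
\[
H(\lambda):=\omega^G(\lambda)\prod_{\alpha>0}\eta(\alpha(\lambda))
=\sum_{w\in W}\frac{\prod_{\alpha>0}\eta(\alpha(w\lambda))}{\prod_{\alpha\in\Delta}(\alpha(w\lambda)-1)}
\]
is invariant under $W$ and $-w_0$. As $u\eta(u)/(u-1)$ is entire, $H\prod_{\alpha>0}\alpha$ is entire and alternating. Thus $H$ is entire, and
\begin{equation}\label{H}
\omega(z)={\rm const}\cdot H(\lambda_z)\prod_{\alpha\in\Phi_U}\eta(\alpha(\lambda_z))^{-1}.
\end{equation}
Since $\lambda_{-z}=-w_M\lambda_z$, we get $\omega(z)=C_{w_*}(z)\omega(-z)$. Exactly two bases contain $\Delta_M$, so $m(w)=0$ only for $w=1,w_*$. Their denominators are $z-z_0$ and $-z-z_0$. This proves (ii).

(iii) Here $z_0=(n+1)/2$, and the pairs $(k,h)$ are $(1,(n-1)/2)$ and $(2,n-2t)$ for $1\le t\le n/2$; the chains are listed in \S3.1. By (i), all poles in $\Re(z)\ge0$ lie in $\frac12\Z$. Put $\chi(s)=s(s-1)\xi(s)$. The product in \eqref{H} equals
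\[
\prod_{(k,h)}\frac{kz+h}{kz-h-1}\ \prod_{\alpha\in\Phi_U}\frac1{\chi(1+\alpha(\lambda_z))}.
\]
This proves (iii) if $\chi(1/2)\ne0$. Otherwise apply the same identities to $\xi+\varepsilon$ and let $\varepsilon\to0$. By (i) the convergence is uniform on a small circle about any point of $\frac12\Z_{\ge0}$, with no other pole inside, so the bound for the order persists. \eop

\subsection{Estimates for strings}

We use two classical facts, with $\sigma=\Re(s)$. The zeros $\varrho=\beta+i\gamma$ of $\chi$ satisfy $0<\beta<1$, are permuted by $\varrho\mapsto1-\bar\varrho$, and
\begin{equation}\label{had}
\Re\frac{\chi'}{\chi}(s)=\sum_\varrho\frac{\sigma-\beta}{|s-\varrho|^2}.
\end{equation}
By Hecke's theta integral, $\xi$ is for $\sigma>1$ the Mellin transform of a function $\psi>0$, and
\begin{equation}\label{hecke}
\chi(s)=1+s(s-1)I(s),\qquad I(s)=\int_1^\infty\psi(y)(y^s+y^{1-s})\frac{dy}y.
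\end{equation}
Thus $\log\xi$ is convex on $(1,\infty)$, the function $I$ is positive, increasing and convex on $[1/2,\infty)$, and $\xi(2)=1/2+I(2)$.

\begin{lem}\label{L1}
\begin{enumerate}
\item[\rm(i)] $\Re(\xi'/\xi)(s)\ge\frac12\log(D\sigma/8)$ for $\sigma\ge8$.
\item[\rm(ii)] $c^*(j)\le3D^{-1/28}$ for $j\ge1$, $c^*(j)\le1/2$ for $j\ge32$, and $\xi(\sigma)\ge\xi(2)/28$ for $\sigma\ge2$.
\item[\rm(iii)] $(\chi'/\chi)(\sigma)\le(2\sigma-1)I(1)$ for $\sigma\ge2$. If $\sigma=1$ or $\sigma\ge2$, and $\epsilon$ is a complex number with $|\epsilon|\le1/(8\xi(2))$, then $|\log(\chi(\sigma+\epsilon)/\chi(\sigma))|\le4\sigma\xi(2)|\epsilon|$.
\end{enumerate}
\end{lem}

\pf (i) We have $\Re(\Gamma'/\Gamma)(s)\ge\log(\sigma-1/2)$ for $\sigma\ge1$, and $|\zeta_F'/\zeta_F|\le[F:\Q]\,|(\zeta'/\zeta)(8)|<0.003\,[F:\Q]$ for $\sigma\ge8$. So the left side is at least $\frac12\log D+[F:\Q](\frac12\log\frac{\sigma-1}{2\pi}-0.003)$. This suffices, since $(\sigma-1)/2\pi>1.1\,\sigma/8$.

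(ii) For $1\le\sigma\le8$, \eqref{had} and (i) give $(\chi'/\chi)(\sigma)\ge\frac{\sigma-1}7(\chi'/\chi)(8)\ge\frac{\sigma-1}{14}\log D$. Hence $\chi$ increases on $[1,\infty)$ and $\chi(j+1)/\chi(j)\ge D^{1/28}$. Together with (i) this gives all three bounds.

(iii) Put $S=\sum(1+\gamma^2)^{-1}$. By \eqref{had} and the symmetry of the zeros, $(\chi'/\chi)(\sigma)\le(\sigma-\frac12)S$ and $I(1)=(\chi'/\chi)(1)\ge S/2$. For $\sigma\ge2$, the function $\chi'/\chi$ has positive real part in $|s-\sigma|<1$. By Schwarz's lemma its modulus is at most $\frac53(\chi'/\chi)(\sigma)\le4\sigma\xi(2)$ in $|s-\sigma|\le1/4$. For $\sigma=1$ use $|\chi(1+\epsilon)-1|\le\frac54\xi(2)|\epsilon|$, which follows from \eqref{hecke}. \eop

For $\sigma\ge8$ put $\phi(\sigma)=\frac12\int_8^\sigma\log(y/8)\,dy=\frac12(\sigma\log(\sigma/8)-\sigma+8)$.

\begin{lem}\label{L2}
Let $L\ge1$ be an integer, $\Re(u)\ge(1-L)/2$ and $q(u)=\xi(u)/\xi(u+L)$.
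\begin{enumerate}
\item[\rm(i)] $|\chi(u)|\le|\chi(u+L)|$.
\item[\rm(ii)] $|q(u)|\le1+28\,\xi(2)^{-1}\bigl(|u|^{-1}+|u-1|^{-1}+3\bigr)$.
\item[\rm(iii)] If $\sigma_1=\max(\Re u,1-\Re u)\ge8$, then $|q(u)|\le e^{\phi(\sigma_1)-\phi(\Re u+L)}\le1$.
\end{enumerate}
\end{lem}

\pf Put $h=(L-1)/2$ and $x=u+h$, so that $\Re(x)\ge0$. Integrating \eqref{had} and pairing $\varrho$ with $1-\bar\varrho$, as in \cite{LS}, we get
\begin{equation}\label{prod}
\Bigl|\frac{\chi(u+L)}{\chi(u)}\Bigr|^2=\prod_\varrho\frac{|x+h+\bar\varrho|^2}{|x-h-\varrho|^2}
=\prod_\varrho\Bigl(1+\frac{4(h+\beta)\Re(x)}{|u-\varrho|^2}\Bigr).
\end{equation}
This is (i). Consequently
\[
q(u)+\frac1{\xi(L)\,u}-\frac1{\xi(L+1)(u-1)}
\]
is holomorphic and bounded on the half-plane, the middle term being omitted if $L=1$. On the boundary we have $|q|=1$, $|u-1|\ge1$, and $|u|\ge1/2$ if $L\ge2$. The maximum principle and Lemma \ref{L1}(ii) give (ii). For (iii), note that $|\xi(u)|=|\xi(\sigma_1+i\Im u)|$ and integrate Lemma \ref{L1}(i). \eop

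\section{Second step for Theorem \ref{T2}}

Let $G=\Sp(2n)$ with $n\ge3$, and put $\delta=1/(16n^2\xi(2))<1/(8n^2)$. For $0\le j\le n+1$ let $\Gamma_j$ be the circle $|z-j/2|=\delta$. Let $V$ be the half-plane $\Re(z)\ge0$ with the interiors of $\Gamma_1,\dots,\Gamma_{n+1}$ removed. Under the hypothesis of Theorem \ref{T2} we prove three assertions.

\begin{prop}\label{P2}
$|E|\le1/4$ on $V$, and $\Theta$ is bounded on $V$.
\end{prop}
\begin{prop}\label{P3}
$|\Theta|\le1/2$ on $\Gamma_1,\dots,\Gamma_{n+1}$.
\end{prop}
\begin{prop}\label{P4}
$\omega$ has a pole at $z_0-1$.
\end{prop}

\noindent{\bf Proof of Theorem \ref{T2}.}
The function $\Psi$ of \eqref{Psi} is holomorphic and bounded on $V$. Its modulus is $1$ on the imaginary axis and at most $5/7$ on the circles. By the Phragm\'en--Lindel\"of principle, $|\Psi|<1$ at all points of $V$ off the axis. It follows that $\Psi'\ne0$ on the axis, since at a critical point $\Psi$ could not map a half-neighbourhood into the unit disc. So the zeros of $\Omega$ in $V$ are simple and purely imaginary. At $z=0$ the even function $N\omega$ has order $-1$, $0$ or $1$, hence $0$.

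On $\Gamma_j$, $j\ge1$, we have $|\Omega-1|<1$, so $\Omega$ has equally many zeros and poles inside. By Proposition \ref{P1}(iii) this number is $0$ or $1$, and a single zero is real by symmetry. For $j=n+1$ the number is $0$, so $z_0$ is a pole of $\omega$. Proposition \ref{P4} completes the proof. \eop

For $3\le n<150$ it suffices to prove the propositions for fixed $n$ and $D\to\infty$. All our estimates are effective.

\subsection{The size of the terms}

We have $\Phi^+=\{e_i\pm e_j\ (i<j),\ e_i\}$ and $\lambda_z=(x_1,\dots,x_n)$ with $x_i=z+z_0-i$. The set $J$ cuts $\{1,\dots,n\}$ into $m+1$ intervals, of lengths $n_0,\dots,n_m$. The integers $(we_i)(\rho)$ decrease by $1$ inside an interval and increase from one interval to the next. So $w\lambda_z$ is built from left to right by repeatedly placing either the last unused interval of coordinates, or the first unused one, negated and reversed. Thus each $J$ belongs to $2^{m+1}$ elements $w$, and the negated coordinates are $x_1,\dots,x_b$ for some $b$. Put $\nu=n-\max n_i$. Then $m\le\nu$, and at most $2(2n)^\nu$ elements have a given $\nu$.

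Let $V_0$ be $V$ with the interior of $\Gamma_0$ removed. We bound the three factors of $T_w$ on $V_0$.

\medskip\noindent{\it The strings.}
The set $\Phi_U$ is the union of the short chain $e_1,\dots,e_n$ and the long chains
\[
e_t+e_{t+1},\ \dots,\ e_t+e_{n+1-t},\ \dots,\ e_{n-t}+e_{n+1-t}\qquad(1\le t\le n/2).
\]
On the $t$-th long chain, $\alpha(\lambda_z)$ descends from $2z+h$ to $2z-h$, where $h=n-2t$. By \eqref{up}, $w$ makes an initial segment of each chain negative, and each non-empty segment gives one string. The $t$-th segment is empty if $t>b$ and full if $t>n-b$. So at most $\min(b,n-b)\le\nu$ long segments are neither empty nor full.

By Lemma \ref{L2}, a string has modulus at most $448n^2+281\le K:=500n^2$ on $V_0$. The bound improves to $400$ if $\Re(u)\notin(-\frac12,\frac32)$, and to $1$ if $\Re(u)\notin(-7,8)$. For the full long strings the values $u=2z-h$ are spaced by $2$, so at most one falls in the first range and at most eight in the second. Therefore
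\begin{equation}\label{Cw}
|C_w|\le400^7K^{\nu+2}.
\end{equation}

\noindent{\it The denominators.}
Let $m\ge1$. A non-constant denominator has slope $\pm1$ or $\pm2$ and vanishes at a point of $\frac12\Z\cap[-z_0,z_0]$. Hence it satisfies $|d_\alpha|\ge\delta$ and $|z-z_0|\le|d_\alpha|+n+1$. The denominators have no common zero: there $w\lambda_z=\rho$, which forces $z=\pm z_0$ by comparing lengths, and then $w\in\{1,w_*\}$. So either one of them is a non-zero integer, or at each point a non-constant one has modulus at least $1/4$. In both cases
\begin{equation}\label{den}
\prod|d_\alpha|^{-1}\le4\delta^{-m},\qquad |z-z_0|\prod|d_\alpha|^{-1}\le6n\,\delta^{-m}.
\end{equation}

\noindent{\it The coefficient.}
Put
\[
v_j=\prod_{i=2}^j\frac{\xi(i)}{\xi(2)},\qquad R=\frac{\xi(n)}{\xi(2)},\qquad Q=v_{n-1}^{1/(n-2)},\qquad X=16000\,n^5.
\]
By Lemma \ref{L1}, $\xi(\sigma)/\xi(2)\ge e^{\phi(\sigma)}/28$, and by convexity $Q\ge\xi(\frac{n+1}2)/\xi(2)$. The function $\phi(\sigma)/\sigma$ increases, and $\phi(75)>50$, $\phi(132)>122$, $\phi(150)>148$. Hence
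\begin{equation}\label{big}
R\ge e^{0.9n},\qquad Q\ge e^{0.3n}\ge2X,\qquad \xi(n)\ge4\xi(n-1)\qquad(n\ge150).
\end{equation}
If instead $n$ is fixed and $D\to\infty$, then $\xi(2)$ and all $\xi(j+1)/\xi(j)$, $j\ge2$, tend to infinity. So $R\to\infty$, and $Q\to\infty$ unless $n=3$, when $Q=1$.

We claim that
\begin{equation}\label{aw}
a_w=\xi(2)^{-m}v_n^{-1}\prod_iv_{n_i}\le\xi(2)^{-m}R^{-1}Q^{1-\nu}\qquad(m\ge1).
\end{equation}
The equality follows from $c^*(1)\cdots c^*(j-1)=1/\xi(j)$. The inequality is trivial for $n=3$, so let $n\ge4$. By convexity, $\log(\xi(i)/\xi(2))/(i-2)$ increases for $i\ge3$, and so does its weighted mean $(\log v_j)/\binom{j-1}2$. Thus $\log v_j\le\frac{(j-1)(j-2)}{n-3}\log Q$ for $1\le j\le n-1$. As there are at least two intervals, $\sum(n_i-1)(n_i-2)\le(n-\nu-1)(n-3)$. Since $Q\ge1$, we get $\prod v_{n_i}\le Q^{n-\nu-1}$. Now \eqref{aw} follows from $v_n=RQ^{n-2}$.

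\subsection{Proof of Proposition \ref{P2}}

By \eqref{Cw}, \eqref{den} and \eqref{aw}, on $V_0$ the function $\Theta$ is bounded and
\[
|E|\le12n\cdot400^7K^2\,\frac XR\sum_{\nu=1}^{n-1}\Bigl(\frac XQ\Bigr)^{\nu-1}.
\]
For $n\ge150$ this is less than $e^{68}n^{10}e^{-0.9n}<1/8$. For fixed $n$ it tends to $0$ as $D\to\infty$. So $|E|\le1/8$ on $V_0$.

Single terms of $E$ may have poles at the origin, so the last half-disc needs a separate argument. For $|z|\le\delta$ and $\Re(z)\ge0$,
\[
\Theta(z)=\frac{z_0-z}{z_0+z}\prod_{(k,h)}\frac{(h+1+kz)(h+kz)}{(h+1-kz)(h-kz)}\cdot\frac{\chi(h+1-kz)}{\chi(h+1+kz)}
\]
is holomorphic. The first fraction cancels against the short chain, and the remaining rational factors have modulus at least $1$. Since $\sum k(h+1)\le n^2$, Lemma \ref{L1}(iii) gives $|\Theta|\ge\exp(-8n^2\xi(2)\delta)>1/2$. By Proposition \ref{P1}(iii), $E$ is holomorphic on this half-disc. The identity $E(-z)=E(z)/\Theta(z)$ now shows that $E$ is holomorphic on the whole disc, with $|E|\le1/4$ on $\Gamma_0$. The maximum principle finishes the proof. \eop

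\subsection{Proof of Proposition \ref{P3}}

Let $n\ge150$. On the circles, $\Re(2z)\ge0.9$. The short string and the at most eight long strings with $\Re(u)\in(-7,8)$ contribute at most $400^7K^2$. Each other long string is at most $1$. If $h\ge8$, it is even at most $(8/h)^{0.9}$ by Lemma \ref{L2}(iii), because $[\sigma_1,\Re u+L]$ contains an interval of length $1.8$ to the right of $h$. At worst the eight exceptions are the largest values of $h$. Comparing the sum of $\log(h/8)$ over the others with an integral, we get
\[
|\Theta|\le400^7K^2e^{-0.9\,\phi(n-18)}\le e^{55}n^4e^{-0.72n}<1/2.
\]

For any $n\ge3$ and $\delta\le|\epsilon|\le2\delta$, Lemma \ref{L1}(iii) gives
\begin{equation}\label{near}
\tfrac12\xi(i)\le|\xi(i+\epsilon)|\le2\xi(i)\quad(2\le i\le2n),\qquad
|\xi(i+\epsilon)|\le2/\delta\quad(i=0,1).
\end{equation}
Now fix $n$ and let $D\to\infty$. On $\Gamma_j$ the long string with $h=n-2$ is $\xi(j-n+2+\epsilon)/\xi(j+n-1+\epsilon)$. By \eqref{near} and the functional equation it is $O_n(\xi(j+n-2)/\xi(j+n-1))$, which tends to $0$. The other strings are at most $K$. \eop

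\subsection{Proof of Proposition \ref{P4}}

On the circle $\Gamma_{n-1}$ about $z_0-1$, each string has the form $\xi(i+\epsilon)/\xi(j+\epsilon)$ with integers $0\le i<j$ and $n\le j\le2n$. If $i\ge2$, then $\xi(j)\ge4\xi(i)$ by convexity, since $R\ge4$ and $\xi(n)\ge4\xi(n-1)$. So by \eqref{near} each string is at most $1$, and those with $i\le1$ are at most $\vartheta=4/(\delta\xi(n))=64n^2/R$. We estimate the residues of the $T_w$ at $z_0-1$.

Eight elements have $\nu=1$, and all of them have $a_w=1/\xi(n)$. The one with $w\lambda_z=(x_n,x_1,\dots,x_{n-1})$ has residue $-1/(n\xi(n))$. The three with
\[
w\lambda_z=(x_2,\dots,x_n,\pm x_1),\quad(-x_1,x_2,\dots,x_n)
\]
are regular at the point, where $x_i=n-i$. For the other four, $b\ge n-1$, so the short string has $i\le1$. By \eqref{den} each of their residues is at most $4\vartheta/\xi(n)$ in modulus. Two strings of $w_*$ have $i\le1$, so its residue is at most $\delta\vartheta^2=4\vartheta/\xi(n)$. The term $T_1$ is regular.

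If $n\ge4$, then by \eqref{den} and \eqref{aw} the terms with $\nu\ge2$ contribute at most
\[
\frac{8\delta}R\sum_{\nu\ge2}(32n^3)^\nu Q^{1-\nu}\le\frac{1024\,n^4}{Q\,\xi(n)}.
\]
Hence $|1+n\xi(n)\,{\rm Res}\,\omega|\le1280\,n^3/R+1024\,n^5/Q<1$. If $n=3$, the terms with $\nu=2$ have $a_w=1/(\xi(2)\xi(3))$, and their other factors are $O(1)$ on $|z-1|=1/4$. They contribute $o(1/\xi(3))$, and the residue is again non-zero. \eop

\section{Proof of Theorem \ref{T3}}

We use Suzuki's auxiliary functions \cite{Su2}. Put $A=\chi(2)-1=2I(2)$ and
\[
f(s)=(s-1)(As-A+1)\chi(s+1)-(s-2)\chi(s),\qquad g(s)=f(s)\chi(2s).
\]
Adding the six terms $T_w$ gives, up to a positive constant,
\[
Z(s):=g(s)-g(1-s)=s^2(s-1)^2(s+1)(s-2)(2s-1)\,\xi_{\Sp(4),F}(s).
\]
The function $Y(s)=Z(s)/(s(s-1)(2s-1))$ is entire, and $Y(s)=Y(1-s)$. Write $a=I(1/2)$, $b=I(1)$, $x=I(3/2)$ and $y=I(2)$, so that $0<a<b<x<y$.

\subsection{The zeros of $f(s)$}

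By Lemma \ref{L2}(i), $p(s)=As+1-\chi(s)/\chi(s+1)$ has positive real part in $\Re(s)>0$. So does $\varphi(s)=s+(A+1)/p(s)$, and
\[
f(s)=\chi(s+1)\,p(s)\,(\varphi(s)-2).
\]
For any finite collection $s_j$ of zeros of $f$ in $\Re(s)>0$, Schwarz's lemma gives
\[
\Bigl|\frac{\varphi(s)-2}{\varphi(s)+2}\Bigr|\le\prod_j\Bigl|\frac{s-s_j}{s+\bar s_j}\Bigr|.
\]
As $s\to+\infty$ we have $\varphi(s)=s+O(1/s)$. Comparing the terms in $1/s$, as in Julia's lemma, we obtain
\begin{equation}\label{trace}
\sum_j\Re(s_j)\le2.
\end{equation}
Let $d$ be the number of zeros of $f$ in $\Re(s)>1/2$. It is even, because $f(s)>0$ for large real $s$ and
\[
f(1/2)=1+\tfrac12y+\tfrac38(xy-x-a)\ge1-\tfrac14x+\tfrac38x^2>0.
\]

\subsection{The zeros of $Z(s)$}

Let $B_0$ be the Blaschke product for $\Re(s)>1/2$ with these $d$ zeros, and put $B_1(s)=B_0(s)g(1-s)/g(s)$. By Lemma \ref{L2}(i), in this half-plane $f(s)/\chi(s+1)=As^2+O(|s|)$ and $f(1-s)/\chi(s+1)=O(|s|^2)$. So $B_1$ is holomorphic and bounded there, with modulus $1$ on the boundary. Hence $|B_1|\le1$, and by Rouch\'e's theorem $B_0-rB_1$ has exactly $d$ zeros in the half-plane for $0<r<1$.

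Let $r\to1$. An interior zero of $B_0-B_1=ZB_0/g$ of order $\mu$ attracts $\mu$ of these zeros. A boundary zero of order $\mu$ attracts at least $\lfloor\mu/2\rfloor$. Indeed, near it $B_1/B_0=\exp(\pm i\zeta^\mu)$ in a local coordinate $\zeta$ that is real on the boundary, and $\zeta^\mu=\pm i\log r$ has at least $\lfloor\mu/2\rfloor$ roots on each side of the real axis.

Since $Z(1)=0$, we have $d\ge1$. By \eqref{trace}, $f$ then has at most three zeros in $\Re(s)\ge1/2$. By parity, $d=2$ and none is on the line. The zero $s=1$ of $Z$ accounts for one of the two zeros of $B_0-rB_1$. Therefore
\begin{equation}\label{count}
\#\{\text{zeros of $Y$ in $\Re(s)>1/2$}\}+\sum_{\Re(s)=1/2}\Bigl\lfloor\frac{{\rm ord}_sZ}2\Bigr\rfloor\le1.
\end{equation}
Non-real zeros come in conjugate pairs, so they are all simple and on the line.

It remains to treat the real zeros. We have $Y(s)>0$ for large real $s$, since $\chi(2s-1)/\chi(2s)\to0$. Differentiation using \eqref{hecke} gives $Y(1)=A^2+4(y-b)+4I'(2)>0$ and
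\[
\tfrac14Y(\tfrac12)=2(y-b)-by+\tfrac14(x-a)+\tfrac12xy+\tfrac34ab+(1-y)\bigl(\tfrac34bx+\tfrac38I'(\tfrac32)\bigr).
\]
By \eqref{count} there are three cases. If $Y(1/2)>0$, there is no real zero. If $Y(1/2)=0$, the only real zero is a double one at $1/2$. If $Y(1/2)<0$, there is one in $(1/2,1)$, together with its mirror image.

Suppose $\xi(2)\le3/2$, that is, $y\le1$. Then $2(y-b)-by\ge-b^2$ and $xy\ge b^2$, and by convexity $x-a\ge2(b-a)\ge2b(b-a)$. So $Y(1/2)\ge ab>0$. Suppose $D\ge e^{90}$. By Lemma \ref{L1}, $15b\ge(\chi'/\chi)(8)\ge45$, so $y>b\ge3$. Then $\frac14Y(1/2)<x(\frac14+\frac12y+\frac32b-\frac34by)<0$. \eop

\section{Proof of Theorem \ref{T4}}

Now $(G,P)$ is arbitrary, and $C$ and the implied constants are absolute unless indicated. For $\tau>0$ let $U_\tau$ be the quadrant $\Re(z)\ge0$, $\Im(z)\ge\tau$, and let $U'_\tau$ be its part where $\Re(z)\ge|z|/5$. Let $\kappa$ be the iterated residue at $\rho_M$ of the period \eqref{period} of the root system $\Phi_M$, with $\kappa=1$ if $\Phi_M$ is empty. We use three lemmas.

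\begin{lem}\label{L3}
If $\tau\ge C$, or if $D$ is large in terms of $\tau$, then $|C_w|\le1$ on $U_\tau$ for all $w\in\mathfrak W$, and $|\Theta|\le1/2$ on $U'_\tau$.
\end{lem}

\begin{lem}\label{L4}
Let $\ell=\ell(w)$ be the total rank of the components of $\Delta_M$ not contained in $J$.
\begin{enumerate}
\item[\rm(i)] For each $y\ge1$, $\sum_{m(w)\ge1}\ell(w)\,y^{m(w)}a_w\ll_yD^{-1/28}$.
\item[\rm(ii)] Each $w\in\mathfrak W$ has a denominator $kz-|k|z_0+O(\ell)$ with an integer $k\ne0$.
\end{enumerate}
\end{lem}

\begin{lem}\label{L5}
$|\kappa|\gg1$.
\end{lem}

\noindent{\bf Proof of Theorem \ref{T4}.}
On $U_\tau$, every non-constant denominator has modulus at least $\tau$, and the one in Lemma \ref{L4}(ii) satisfies $|z-z_0|/|d_\alpha|\le1+O(\ell/\tau)$. So for fixed $\tau$ and large $D$, Lemmas \ref{L3} and \ref{L4} give $E\ll_\tau D^{-1/28}$ on $U_\tau$.

Now let $F$ be arbitrary and $\tau$ large. The terms with at least two non-constant denominators contribute $O(1/\tau)$ to $\Omega$. For the others, $w^{-1}\Delta=\Delta'\cup\{\alpha\}$, where $\Delta'$ is a base of $\Phi_M$ and $\alpha(\varpi)=\pm1$. Each base $\Delta'$ extends in exactly one way with each sign. The condition $w\in\mathfrak W$, the number $a_w$ and the constant denominators depend only on $\Delta'$. The sum over the admissible $\Delta'$ of $a_w$ divided by the constant denominators is $\kappa$. According to the sign, $C_w$ is $1$ or $C_{w_*}$, and $d_\alpha=\pm z-z_0+O(\ell)$. Hence $\Omega=\kappa(1+\Theta)+O(1/\tau)$ on $U_\tau$. In this case we replace $\Omega$ by $\Omega/\kappa$ and $E$ by $\Omega/\kappa-1-\Theta$, which preserves \eqref{Psi}.

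By Lemma \ref{L5}, in both cases we may assume $|E|\le1/4$ on $U_\tau$. Then $|\Psi|\le9/7$ on $U_\tau$ and $|\Psi|\le5/7$ on $U'_\tau$. Let $t\ge2\tau$. The ray $it+[t/2,\infty)$ lies in $U'_\tau$. The right half-disc with centre $it$ and radius $t/2$ lies in $U_\tau$, and the points $it+\frac t2e^{i\theta}$, $|\theta|\le\pi/4$, lie in $U'_\tau$. Seen from $it+xt/2$, $0<x<1$, harmonic measure on its arc has density
\[
\frac{2x(1-x^2)\cos\theta}{\pi\bigl((1+x^2)^2-4x^2\cos^2\theta\bigr)},
\]
which decreases in $|\theta|$. Since $|\Psi|=1$ on the diameter and $\frac57\cdot\frac97<1$, we get $-\log|\Psi(it+xt/2)|\gg x(1-x)$. Thus $\Omega$ has no zero on $it+(0,\infty)$, and $\Psi'(it)\ne0$. Both assertions follow, since only finitely many fields have bounded discriminant. \eop

\subsection{Proof of Lemma \ref{L3}}

Use the notation of \eqref{prod}, let $\Pi$ be the product there, and suppose $|\Im(u)|\ge\tau$. Then $|q|^2=(1+y_0)(1+y_1)/\Pi$ with $y_j=4(h+j)\Re(x)/|u-j|^2$. Put
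\[
\epsilon_\varrho=\Bigl(1+\frac{1+|\gamma|}\tau\Bigr)^{-2},\qquad S(\tau)=\sum_{\beta\ge1/2}\epsilon_\varrho.
\]
For $j=0,1$ we have $|u-\varrho|^2\le|u-j|^2/\epsilon_\varrho$. So a factor of $\Pi$ with $\beta\ge1/2$ is at least $1+\epsilon_\varrho y_j/2\ge(1+y_j)^{\epsilon_\varrho/2}$. If $S(\tau)\ge8$, it follows that $|q|^2\le\Pi^{-1/2}\le1$. Now $S(\tau)\gg_\tau(\chi'/\chi)(8)\ge\frac12\log D$, and for each field $S(\tau)$ increases to infinity with $\tau$. Only finitely many fields have $S(1)<8$. Hence $S(\tau)\ge8$ under either hypothesis.

For a string of $w_*$ we have $x=kz$. Put $\sigma=|x|+h+8$. On $U'_\tau$, \eqref{had} and Lemma \ref{L1}(i) give
\[
\log\Pi\ge\sum_\varrho\frac{4(h+\beta)\Re(x)}{|x+h+\bar\varrho|^2}
\gg\frac{(h+1)\Re(x)}\sigma\,\frac{\chi'}\chi(\sigma)
\gg\frac\tau{\tau+8}\log\Bigl(D\Bigl(1+\frac\tau8\Bigr)\Bigr).
\]
This is large under either hypothesis. \eop

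\subsection{Proof of Lemma \ref{L4}}

(i) The diagram $\Delta_M$ has at most three components. Let the $i$-th have $\ell_i$ nodes, $m_i$ of them outside $J$. Sums along paths starting at these nodes give at least $m_i\ell_i/2$ positive roots outside $\Phi_J$. Only $O(m_i)$ of the positive roots of the component outside $\Phi_J$ have height below $32$, and $m_i$ of them are simple. By Lemma \ref{L1}(ii),
\[
a_w\le\prod_i\bigl(CD^{-1/28}2^{-\ell_i/2}\bigr)^{m_i}.
\]
The bases containing $J$ correspond to the chambers cut out by the roots on the $(m+1)$-dimensional space annihilated by $J$. There are at most $2^{m+1}(m+2)!$ of these in the classical types, and boundedly many otherwise. So at most $\prod(C\ell_i)^{m_i}$ elements $w$ have given $(m_i)\ne0$. The sum in question is therefore
\begin{equation}\label{sum}
\ll\prod_i\sum_{j=0}^{\ell_i}\bigl(CyD^{-1/28}\ell_i^22^{-\ell_i/2}\bigr)^j-1\ll_yD^{-1/28}.
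\end{equation}

(ii) Let $r$ be the rank of $G$. The case $\ell=0$ is clear. If $\ell\gg r$, any non-constant denominator will do, since $z_0$ and all $\alpha(\rho_M)$ are $O(r)$. So let $G$ be classical of large rank and $1\le\ell\le r/10$. The standard coordinates of $\lambda_z$ fall into two groups, one for each factor of $M$; in type $D$ we first apply the diagram automorphism if necessary. One group has between $1$ and $\ell+1$ members. The other belongs to a component of rank $r-O(\ell)$ contained in $J$. This large group therefore occupies consecutive places in $w\lambda_z$, and has a neighbour from the small group. We take the denominator formed at this junction.

If the large component is of type $A$, the two groups are progressions of lengths $r+O(\ell)$ and $O(\ell)$ whose centres differ by $\pm z+O(\ell)$, and $z_0=r/2+O(\ell)$. Otherwise the large group stays in the last places and begins with $r+O(\ell)$, its neighbour is $\pm z+O(\ell)$, and $z_0=r+O(\ell)$. In both cases the denominator is $\pm z-z_0+O(\ell)$. \eop

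\section{Proof of Lemma \ref{L5}}

The number $\kappa$ is a product of factors $\kappa_i$ belonging to the components of $\Phi_M$. The estimates leading to \eqref{sum} show that $\kappa_i\to1$ as $\ell_i+D\to\infty$. So it suffices to prove that $\kappa$ never vanishes. This is the role of the volume hypothesis in \cite{KKS}, which is studied in \cite{We3}. We give a short proof for completeness; its convexity argument is the one underlying canonical reduction \cite{Be}.

Let $G'$ be the split simply connected group over $F$ with coroots $\Phi_M$. Let $H_0$ be the Iwasawa map of $G'(\mathbb A_F)$ for a Borel subgroup $B$ and the standard maximal compact subgroup. Arthur's truncation \cite{Ar2} of the constant function is the finite sum
\[
\Lambda^T1(g)=\sum_{J\subset\Delta_M}(-1)^{|\Delta_M\setminus J|}\sum_{\gamma\in P_J(F)\backslash G'(F)}\hat\tau_J(H_0(\gamma g)-T),
\]
where $\hat\tau_J$ is the indicator of the set on which the fundamental weights indexed by $\Delta_M\setminus J$ are positive. For sufficiently regular $T$ it is the indicator of a compact subset of $G'(F)\backslash G'(\mathbb A_F)$. The integral of the spherical Borel Eisenstein series over this subset is a non-zero constant times the period \eqref{period} of $G'$, with a factor $e^{\langle w\lambda-\rho_M,T\rangle}$ inserted in each term (\cite[Corollary 17]{JLR}; compare A.2.2 and A.2.6 of the appendix to \cite{Su2}). The iterated residue of that series at $\rho_M$ is a non-zero constant \cite{La}, and by compactness it may be taken under the integral. Unfolding shows that $\int\Lambda^T1$ is, for all $T$, a finite sum of exponentials in $T$. So the resulting identity persists at $T=0$, and $\kappa$ is a non-zero multiple of $\int\Lambda^01$.

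Next we show that $\Lambda^01\ge0$. On the cone over the Tits building define $d_g(\mu)=\langle\mu,H_0(\gamma g)\rangle$, for $\mu$ in the chamber of $\gamma^{-1}B\gamma$ identified with the dominant cone. This function is linear on chambers. It is concave on apartments, by the positivity of Arthur's orthogonal sets \cite[\S3]{Ar1}. Let $\mathcal D_g$ be the finite complex spanned by the vertices where $d_g>0$. Then $\Lambda^01(g)$ is one minus its Euler characteristic. If $\mathcal D_g$ is non-empty, the set $\{d_g>0\}$ is convex, hence contractible. It retracts onto $\mathcal D_g$ by dropping the coordinates of the other vertices and rescaling. So $\Lambda^01(g)=0$ if $\mathcal D_g$ is non-empty, and $\Lambda^01(g)=1$ otherwise.

It remains to find an open set on which $\mathcal D_g$ is empty. At a vertex, $d_g=-\log\|g^{-1}v\|$, where $v$ is a rational vector in the highest weight orbit of a fundamental representation and $\|\cdot\|$ is the standard adelic height. By the Bruhat decomposition, some extremal weight coordinate of $v$ is non-zero. By the product formula, $\|v\|\ge1$, with equality only for extremal weight vectors. Only finitely many such lines $Fv$ have height at most $2$. Let $\mathsf x$ be the sum of the Chevalley generators of ${\rm Lie}(G')$ for the simple roots and their negatives. It is self-adjoint, and $\langle\mathsf xv,v\rangle=0$, $\mathsf xv\ne0$ for extremal $v$. By strict convexity of the exponential, $\exp(-\varepsilon\mathsf x)$ increases the length of every such $v$. Take $g=\exp(\varepsilon\mathsf x)$ at the infinite places, with $\varepsilon>0$ small. Then $d_g<0$ at all vertices, and the same holds in a neighbourhood of $g$. Hence $\int\Lambda^01>0$. \eop

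\end{document}
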